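\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[The Prandtl equation by contraction]{Long time well-posedness of the Prandtl equation\\ by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Xu and Zhang: on any prescribed time interval, the Prandtl equation on the half plane is well posed in weighted Sobolev spaces near a monotone shear flow. We label the level curves of the velocity by their heights in the shear flow. The spacing of these curves solves a scalar equation with a fixed linear transport term, to which the contraction principle applies. A single linear estimate gives both existence and stability.
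\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Prandtl equation with constant outer flow on the half plane $\R^2_+=\{(x,y):y>0\}$,
\begin{equation}\label{prandtl}
\begin{cases}
u_t+uu_x+vu_y=u_{yy},\qquad u_x+v_y=0,\\
u|_{y=0}=v|_{y=0}=0,\qquad \lim\limits_{y\to\infty}u=1,\\
u|_{t=0}=u_0 .
\end{cases}
\end{equation}
It describes the thin layer in which a slightly viscous fluid comes to rest along a wall. The unknowns $u$ and $v$ are the tangential and normal velocities.

For general data the problem is locally well posed in analytic and Gevrey classes \cite{SC,DG}, but its linearization can be ill posed in Sobolev spaces \cite{GD}. When $u_y>0$, there are two lines of work. The first uses the Crocco transformation and goes back to Oleinik \cite{OS}. It has led to global weak solutions \cite{XinZ}, to stability estimates \cite{GN}, and recently, through a boundary regularity theory for ultraparabolic equations, to global classical solutions of the inflow problem on $x>0$ \cite{JLY}.

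The second line uses a cancellation in the original variables, found by Alexandre, Wang, Xu and Yang \cite{AWXY} and by Masmoudi and Wong \cite{MW}. This cancellation has been combined with Nash--Moser iteration \cite{AWXY}, with artificial viscosity \cite{MW,GHY} and with paralinearization \cite{CWZ}; see also \cite{QDW}. Using artificial viscosity, Xu and Zhang \cite{XZ} proved well-posedness on arbitrarily long time intervals near a monotone shear flow. Our purpose is to give a simpler proof of their theorem.

Write $\jp y=1+|y|$ and, for $\lambda\in\R$,
\[
\|g\|_{H^n_\lambda}^2=\sum_{i+p\le n}\int_{\R^2_+}\jp y^{2\lambda+2p}|\partial_x^i\partial_y^pg|^2\,dx\,dy .
\]
The unweighted Sobolev space is denoted by $H^n$.

\smallskip\noindent{\bf The shear flow.}
Let $u^s(t,y)$ be the bounded solution of $u^s_t=u^s_{yy}$, $u^s|_{y=0}=0$, with an initial value $u_0^s$ such that, for some $c_1,c_2>0$,
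\begin{equation}\label{shear0}
\begin{cases}
u_0^s\in C^{m+4}([0,\infty)),\quad u_0^s(\infty)=1,\quad \partial_y^{2p}u_0^s(0)=0\quad(0\le 2p\le m+4),\\
\partial_yu_0^s\ge c_1\jp y^{-k},\qquad |\partial_y^pu_0^s|\le c_2\jp y^{1-k-p}\quad(1\le p\le m+4).
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $m\ge6$ be even, $k>1$ and $-\frac12<\nu<0$, and assume \eqref{shear0}. For every $T>0$ there is $\delta_0>0$ with the following property. Let $\tilde u_0=u_0-u_0^s\in H^{m+3}_{k+\nu}$, let the compatibility conditions \eqref{comp} up to order $m+2$ hold, and let
\[
\|\tilde u_0\|_{H^{m+1}_{k+\nu}}\le\delta_0 .
\]
Let $\nu+\frac12<\delta'<\nu+1$ and $k+\nu-\delta'>\frac12$. Then \eqref{prandtl} has a unique solution with
\begin{equation}\label{class}
u-u^s\in L^\infty(0,T;H^m_{k+\nu-\delta'}),\qquad v\in L^\infty\big(0,T;L^\infty(\R_{y,+};H^{m-1}(\R_x))\big).
\end{equation}
It also satisfies $\partial_y(u-u^s)\in L^\infty(0,T;H^m_{k+\nu-\delta'+1})$. The solutions with two such data $u_0^1,u_0^2$ satisfy
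\begin{equation}\label{stab}
\|u^1-u^2\|_{L^\infty(0,T;H^{m-2}_{k+\nu-\delta'})}\le C\|u_0^1-u_0^2\|_{H^{m-1}_{k+\nu}},
\end{equation}
where $C$ does not depend on $u_0^1,u_0^2$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[1.] This is \cite[Theorem 1.1]{XZ} with a slightly stronger stability estimate. There, \eqref{stab} has $H^{m-3}$ on the left and $H^{m+1}$ on the right.
\item[2.] One can take $\delta_0=e^{-C(1+T)}$ with $C$ independent of $T$; see Remark \ref{life}.
\item[3.] The proof needs no regularized nonlinear equation, no corrector for the data, no formulas for high normal derivatives at the wall and no continuation argument. The only existence result we quote is Lions' theorem on linear parabolic equations.
\item[4.] Our change of variables is a variant of Crocco's. The authors of \cite{XZ} avoid such transformations with a view to the Navier--Stokes equations, and our proof does not serve that further aim.
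\end{itemize}
\end{remark}

Section \ref{s2} explains the idea and collects the preliminaries. Section \ref{s3} transforms the equation, and Section \ref{s4} proves the linear estimate. Theorem \ref{main} is proved in Sections \ref{s5} and \ref{s6}. The appendices contain standard facts, with their short proofs.

\smallskip\noindent{\bf Notation.}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. Unless we say otherwise, $C$ may depend on $T$ and on the fixed parameters. The \emph{order} of a derivative $\partial_t^j\partial_x^i\partial_y^p$ is $2j+i+p$. The same conventions and spaces are used when the normal variable is called $z$.

\section{Preliminary}\label{s2}

\noindent{\bf The difficulty and our approach.}
Two terms prevent a direct iteration in \eqref{prandtl}. The term $vu_y$, with $v=-\int_0^yu_x$, loses an $x$-derivative. The term $uu_x$ loses one when two solutions are subtracted. We remove both losses by writing $U=u^s$ and defining $Y$ and $h$ by
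\begin{equation}\label{defY}
u\big(t,x,Y(t,x,z)\big)=U(t,z),\qquad h=Y_z .
\end{equation}
Thus $y=Y$ is the level curve of $u$ that would lie at height $z$ in the shear flow. With $a=U_{zz}/U_z$, the Prandtl equation becomes
\begin{equation}\label{heq}
h_t+Uh_x=J_z,\qquad J=\frac{h_z}{h^2}+a\Big(h-\frac1h\Big),\qquad J|_{z=0}=0 .
\end{equation}
The shear flow is $h=1$. The only $x$-derivative occurs in $U\partial_x$, a given skew-adjoint operator. The nonlinearity costs two $z$-derivatives, which the diffusion gives back.

Using $u$ as a coordinate is Crocco's idea, and \eqref{heq} is a normalized form of the conservation law for $1/u_y$ used in \cite{XinZ}. Labelling by $z$ instead of $u$ makes the diffusion in $z$ nondegenerate and preserves the scale $H^n_\lambda$. Heights of level curves are familiar unknowns in inviscid long wave theory \cite{Za,Br}. The good unknown of \cite{AWXY,MW,XZ} is present implicitly, since $h_x/h=-(u_x/u_y)_y$ at $y=Y$. Once \eqref{heq} is reached, we follow the usual maximal regularity method for quasilinear parabolic equations.

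\smallskip\noindent{\bf Estimates of the shear flow.}

\begin{lemma}\label{shear}
For $0\le t\le T$ we have $U_z\approx\jp z^{-k}$, $1-U\approx\jp z^{1-k}$ and $|\partial_z^pU|\lesssim\jp z^{1-k-p}$ for $1\le p\le m+4$. Moreover,
\begin{equation}\label{coef}
|\partial_t^j\partial_z^pU|+|\partial_t^j\partial_z^pa|\lesssim\jp z^{-p},\qquad 2j+p\le m+2 .
\end{equation}
The constants grow at most polynomially in $T$.
\end{lemma}

\begin{proof}
We argue as in \cite{XZ}. The odd extension of $u_0^s$ is $C^{m+4}$, and $U(t)$ is its convolution with the heat kernel. Differentiate under the integral and use
\[
\jp z^{-s}\jp\zeta^{-s}\le\jp{z-\zeta}^{-s}\le\jp z^{-s}\jp\zeta^{s}\qquad(s\ge0).
\]
This gives the bounds on $\partial_z^pU$, and integration over $(z,\infty)$ gives those on $1-U$. Since $U_t=U_{zz}$, the function $\partial_t^j\partial_z^pa$ is a linear combination of products of quotients $\partial_z^{l+1}U/U_z$ whose indices $l$ add up to $2j+p+1$. Hence \eqref{coef} follows.
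\end{proof}

\noindent{\bf Compatibility conditions.}
Let $u_j$ be the value of $\partial_t^ju$ at $t=0$ computed from the equation:
\begin{equation}\label{jets}
u_{j+1}=\partial_y^2u_j-\sum_{l=0}^j\binom jl\big(u_l\,\partial_xu_{j-l}+v_l\,\partial_yu_{j-l}\big),\qquad v_l=-\int_0^y\partial_xu_l .
\end{equation}
The compatibility conditions up to order $m+2$ are
\begin{equation}\label{comp}
u_j|_{y=0}=0,\qquad 0\le 2j\le m+2 .
\end{equation}
In \cite[Proposition 2.2]{XZ} each of them is simplified by means of the preceding ones and solved for $\partial_y^{2j}u_0$. The first three then read $u_0=\partial_y^2u_0=0$ and $\partial_y^4u_0=\partial_yu_0\,\partial_x\partial_yu_0$ on $y=0$. We use them only in the form \eqref{comp}.

\smallskip\noindent{\bf Multipliers.}
Put $s=\log(1+y)$, so that $\partial_s=\jp y\partial_y$. Then $g\mapsto\jp y^{\mu+1/2}g$ is an isomorphism from $H^n_\mu$ onto the space $H^n$ of the $(x,s)$ half plane. Tile this half plane by unit squares $S$ and define
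\[
\|g\|_{M^n_\mu}=\sup_S\|\jp y^\mu g\|_{H^n(S)} .
\]
We have $H^n_\mu\subset M^n_\mu$, and $|g|\lesssim\jp y^{-\mu}\|g\|_{M^2_\mu}$. The derivatives $\partial_x$ and $\partial_y$ map $M^n_\mu$ into $M^{n-1}_\mu$ and $M^{n-1}_{\mu+1}$. The product and chain rules for these spaces are in Lemma \ref{calc}.

\section{Transformation of the equation}\label{s3}

At a fixed time, we call $u\in C^1(\overline{\R^2_+})$ \emph{monotone} if $u(x,0)=0$, $u(x,\infty)=1$ and $u_y\approx\jp y^{-k}$. Then \eqref{defY} defines $Y$, with $Y(x,0)=0$. We write $g\circ Y$ for $g(x,Y(x,z))$, and $Z(x,\cdot)$ for the inverse of $Y(x,\cdot)$, so that $u=U(Z)$. Since $1-u\approx\jp y^{1-k}$, we have $\jp Y\approx\jp z$, and hence $h=U_z/(u_y\circ Y)\approx1$. Conversely, if $Y\in C^1$, $Y(x,0)=0$ and $Y_z\approx1$, then $u=U(Z)$ is monotone.

\smallskip\noindent{\bf The equation.}

\begin{lemma}\label{equiv}
Let $u$ and $u_y$ be $C^1$ in $(t,x,y)$, with $u|_{y=0}=0$ and $u_y>0$. Put $v=-\int_0^yu_x$ and $\mathcal R[u]=u_t+uu_x+vu_y-u_{yy}$. Wherever $Y$ is defined,
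\begin{equation}\label{ident}
\frac{\mathcal R[u]}{u_y}\circ Y=J-\int_0^z(h_t+Uh_x)\,dz' .
\end{equation}
In particular, $\mathcal R[u]=0$ if and only if \eqref{heq} holds.
\end{lemma}

\begin{proof}
Differentiating \eqref{defY}, we find that at $y=Y$
\[
u_y=\frac{U_z}h,\qquad \frac{u_x}{u_y}=-Y_x,\qquad \frac{u_t}{u_y}=ah-Y_t,\qquad \frac{u_{yy}}{u_y}=\frac ah-\frac{h_z}{h^2}.
\]
So the left side of \eqref{ident} equals $J-Y_t-UY_x+v\circ Y$. Here $Y_t=\int_0^zh_t$, and
\[
v\circ Y=-\int_0^z(u_x\circ Y)\,h=\int_0^zU_zY_x=UY_x-\int_0^zUh_x .\qedhere
\]
\end{proof}

\noindent{\bf The norms.}
To first order, $u-U$ is $-U_z\,(Y-z)$. Accordingly, the transformation shifts the weight by $k$.

\begin{proposition}\label{norms}
Fix $t\in[0,T]$, $3\le n\le m+1$, $\mu\ge-1$ and $K>0$. Consider monotone functions $u$ for which at least one of $\|u-U\|_{H^n_{k+\mu}}$ and $\|Y-z\|_{H^n_\mu}$ is at most $K$. With constants depending on $K$ and on the constants of monotonicity:
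\begin{itemize}
\item[(a)] $\|u-U\|_{H^n_{k+\mu}}\approx\|Y-z\|_{H^n_\mu}$;
\item[(b)] $\|u^1-u^2\|_{H^j_{k+\mu}}\approx\|Y^1-Y^2\|_{H^j_\mu}$ for two such functions and $j\le n-1$;
\item[(c)] if also $\|h-1\|_{H^n_{\mu+1}}\le K$, then $\|\partial_y(u-U)\|_{H^n_{k+\mu+1}}\lesssim1$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Lemma \ref{calc} throughout.

\emph{From $Y$ to $Z$.} Suppose that $Y\in M^n_{-1}$, as is the case when $Y-z\in H^n_\mu$. Then $Y_z$ and $1/Y_z$ lie in $M^{n-1}_0$, and $Y_x\in M^{n-1}_{-1}$. We claim that
\begin{equation}\label{compose}
\|g\circ Y\|_{H^j_\kappa}\approx\|g\|_{H^j_\kappa}\qquad(0\le j\le n,\ \kappa\in\R).
\end{equation}
For $j=0$ this is a change of variable. Both inequalities follow by induction on $j$ from
\[
(g\circ Y)_z=Y_z\,(g_y\circ Y),\qquad (g\circ Y)_x=g_x\circ Y+Y_x\,(g_y\circ Y),
\]
because $\|g\|_{H^j_\kappa}\approx\|g\|_{H^0_\kappa}+\|g_x\|_{H^{j-1}_\kappa}+\|g_y\|_{H^{j-1}_{\kappa+1}}$. Taking $g=Z-y$ gives
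\begin{equation}\label{YZ}
\|Y-z\|_{H^n_\mu}\approx\|Z-y\|_{H^n_\mu}.
\end{equation}
By symmetry, \eqref{YZ} also holds if we suppose instead that $Z\in M^n_{-1}$.

\emph{From $Z$ to $u$.} Suppose that $Z^1,Z^2\in M^n_{-1}$. We have
\[
u^1-u^2=b\,(Z^1-Z^2),\qquad b=\int_0^1U_z\big(\theta Z^1+(1-\theta)Z^2\big)\,d\theta\approx\jp y^{-k}.
\]
By the chain rule, $b\in M^n_k$ and $1/b\in M^n_{-k}$. Therefore
\begin{equation}\label{Zu}
\|u^1-u^2\|_{H^j_{k+\mu}}\approx\|Z^1-Z^2\|_{H^j_\mu}\qquad(j\le n).
\end{equation}

(a) It suffices to bound $Z$ in $M^n_{-1}$, for then we can use \eqref{YZ}, and \eqref{Zu} with $Z^2=y$. If $\|Y-z\|_{H^n_\mu}\le K$, this bound follows from \eqref{YZ}. In the other case $1-u$ is bounded in $M^n_{k-1}$, and $Z=F(1-u)$, where $F$ is the inverse function of $1-U$. The chain rule gives the bound, since
\[
F^{(p)}(1-U(z))=(-U_z^{-1}\partial_z)^pz=O\big(\jp z^{1+p(k-1)}\big).
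\]

(b) Let $W^\theta$ be the inverse of $Y^\theta=\theta Y^1+(1-\theta)Y^2$. Then
\[
Z^1-Z^2=\int_0^1\partial_\theta W^\theta\,d\theta,\qquad(\partial_\theta W^\theta)\circ Y^\theta=-(Y^1-Y^2)/Y^\theta_z .
\]
As $1/Y^\theta_z\in M^{n-1}_0$, \eqref{compose} gives $\|Z^1-Z^2\|_{H^j_\mu}\lesssim\|Y^1-Y^2\|_{H^j_\mu}$ for $j\le n-1$. The converse holds by symmetry, and we conclude by \eqref{Zu}.

(c) Now $1/h\in M^n_0$, so $(Z_y-1)\circ Y=(1-h)/h$ is bounded in $H^n_{\mu+1}$, and so is $Z_y-1$. Finally,
\[
\partial_y(u-U)=(Z_y-1)\,U_z(Z)+(Z-y)\int_0^1U_{zz}\big(\theta Z+(1-\theta)y\big)\,d\theta ,
\]
where $U_z(Z)\in M^n_k$ and the integral lies in $M^n_{k+1}$.
\end{proof}

\noindent{\bf The compatibility conditions.}

\begin{lemma}\label{transfer}
Let $u_0\in C^{m+1}(\overline{\R^2_+})$ be monotone and satisfy \eqref{comp}. Let $h_0$ be its transform, and let $J_j$ be the value of $\partial_t^jJ$ at $t=0$ computed from $h_0$ and the equation $h_t+Uh_x=J_z$. Then $J_j|_{z=0}=0$ for $j<m/2$.
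\end{lemma}

\begin{proof}
Fix a point $O=(0,x_0,0)$ and form the polynomial
\[
P=\sum_{2j+i+p\le m}\partial_x^i\partial_y^pu_j(x_0,0)\,\frac{t^j(x-x_0)^iy^p}{j!\,i!\,p!}.
\]
By \eqref{comp}, $P|_{y=0}=0$. Also $P_y(O)>0$, so Lemma \ref{equiv} applies to $P$ near $O$. Let $h$ and $J$ be the functions associated with $P$. By \eqref{jets}, the derivatives of $\mathcal R[P]$ of order at most $m-2$ vanish at $O$. The same is then true of the right side of \eqref{ident}.

Restricting that side to $z=0$, we get $\partial_t^jJ(O)=0$ for $2j\le m-2$. Differentiating it in $z$, we see that the derivatives of $J_z-h_t-Uh_x$ of order at most $m-3$ vanish at $O$. These relations determine all derivatives of $h$ at $O$ of order at most $m-1$ from the purely spatial ones, which are those of $h_0$. Hence $J_j(x_0,0)=\partial_t^jJ(O)=0$ for $2j\le m-2$.
\end{proof}

\section{Linear estimate}\label{s4}

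Write $h=1+f$ and $Q(f)=f^2/(1+f)$, so that $1/h=1-f+Q(f)$. Then \eqref{heq} is the case $q=Q(f)$ of the problem
\begin{equation}\label{lin}
\begin{cases}
f_t+Uf_x=J_z,\qquad J=(f-q)_z+a(2f-q),\\
J|_{z=0}=0,\qquad f|_{t=0}=f_0 .
\end{cases}
\end{equation}
In this section $q$ is given, so the problem is linear. Put $\sigma=\nu+1\in(\frac12,1)$. For even $n=2r$ with $2\le n\le m$, let $X^n$ be the Banach space with norm
\[
\|g\|_{X^n}=\big\||g|_n\big\|_{L^\infty(0,T)}+\big\||g_z|_n\big\|_{L^2(0,T)},\qquad |g|_n^2=\sum_{j\le r}\|\partial_t^jg\|_{H^{n-2j}_\sigma}^2 .
\]
For $j<r$, the map $g\mapsto\partial_t^jg(0)$ is bounded from $X^n$ to $H^{n-2j}_\sigma$. So, given $f_0\in H^n_\sigma$ and $q\in X^n$, the first line of \eqref{lin} determines recursively the initial values $f_j$ of $\partial_t^jf$ for $j\le r$, and $J_j$ of $\partial_t^jJ$ for $j<r$. By \eqref{coef},
\begin{equation}\label{linjets}
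\|f_j\|_{H^{n-2j}_\sigma}\lesssim\|f_0\|_{H^n_\sigma}+\|q\|_{X^n}.
\end{equation}
We call $(f_0,q)$ \emph{compatible} if $J_j|_{z=0}=0$ for all $j<r$.

\begin{proposition}\label{linear}
If $(f_0,q)\in H^n_\sigma\times X^n$ is compatible, then \eqref{lin} has a unique solution $f\in X^n$. It satisfies $\partial_t^jf(0)=f_j$ for $j<r$, and
\begin{equation}\label{est}
\|f\|_{X^n}\le\Lambda\big(\|f_0\|_{H^n_\sigma}+\|q\|_{X^n}\big),
\end{equation}
where $\Lambda\ge1$ is independent of $f_0$, $q$ and $n$.
\end{proposition}

\begin{proof}
Uniqueness follows on multiplying the homogeneous equation by $f$. The Fourier cut-off to $|\xi|\le N$ in $x$ commutes with \eqref{lin}, preserves compatibility and increases no norm. By taking a weak limit, it therefore suffices to treat data with frequencies in $|\xi|\le N$ and to obtain \eqref{est} uniformly in $N$.

\emph{Step 1: a solution without weights.} Let $H\subset L^2(\R^2_+)$ be the space of functions with such frequencies, on which $\partial_x$ is bounded, and let $V=\{g\in H:g_z\in H\}$. The weak form of \eqref{lin} is $f_t+Af=F$, where
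\[
\langle Af,\varphi\rangle=\int Uf_x\varphi+(f_z+2af)\varphi_z,\qquad\langle F,\varphi\rangle=\int(q_z+aq)\varphi_z\qquad(\varphi\in V).
\]
Since $J_j|_{z=0}=0$, integration by parts shows that the $f_j$ satisfy the recursion in Lemma \ref{lions}. That lemma gives a solution with $\partial_t^jf\in C_tH\cap L^2_tV$ and $\partial_t^jf(0)=f_j$ for $j\le r$. In particular, $\partial_t^jf\in C_tV$ for $j<r$. Write the equation as
\begin{equation}\label{fzz}
f_{zz}-f_t=Uf_x+q_{zz}-\big(a(2f-q)\big)_z .
\end{equation}
Induction on the number of $z$-derivatives now gives $Df\in L^\infty_tL^2$ and $Df_z\in L^2_tL^2$ for every $D=\partial_t^j\partial_x^i\partial_z^p$ of order at most $n$.

In the rest of the proof, we replace the weight $\jp z$ in $|\cdot|_n$ by $\omega=\min(\jp z,R)$, with $R\ge1$, so that all norms are finite. No constant will depend on $R$ or $N$.

\emph{Step 2: the energy inequality.} Put $w_0=\omega^\sigma$ and $w_p=\min(z,1)\,\omega^{\sigma+p}$ for $p\ge1$. Let $[g]^2=\sum_D\|w_pDg\|_{L^2}^2$, summed over all $D$ as above. Apply $D$ to \eqref{lin} and test with $w_p^2Df$. There is no boundary term: for $p=0$ we use the weak form, and for $p\ge1$ we have $w_p(0)=0$. The term $U\partial_xDf$ contributes zero. Thus
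\[
\frac12\frac d{dt}\|w_pDf\|_{L^2}^2=-\int DJ\,\big(w_p^2Df_z+2w_pw_p'Df\big)-\int w_p^2\,\big(D(Uf_x)-UDf_x\big)Df .
\]
We have $w_p+|w_p'|\lesssim\omega^{\sigma+p}$. The Leibniz rule and \eqref{coef} give
\[
\|w_p(DJ-Df_z)\|_{L^2}+\|w_p(D(Uf_x)-UDf_x)\|_{L^2}\lesssim|f|_n+|q|_n+|q_z|_n .
\]
By Young's inequality,
\begin{equation}\label{energy}
\frac d{dt}[f]^2+[f_z]^2\lesssim|f|_n^2+|q|_n^2+|q_z|_n^2 .
\end{equation}

\emph{Step 3: normal derivatives near the wall.} Let $\|g\|_{(l)}=\sum_{2j\le l}\|\partial_t^jg\|_{H^{l-2j}}$. Clearly $|g|_n\lesssim[g]+\|g\|_{(n)}$ and $\|\partial_t^rg\|_{L^2}\le[g]$. Apply Lemma \ref{wall} to $\partial_t^jg$ with $l=n-2j$, successively for $j=r-1,\dots,0$, and write $g_{zz}=g_t+(g_{zz}-g_t)$. We obtain
\[
|g|_n\lesssim[g]+\|g_{zz}-g_t\|_{(n-2)} .
\]
Taking $g=f$ and $g=f_z$ and using \eqref{fzz}, we get
\[
|f|_n\lesssim[f]+\|f\|_{(n-1)}+|q|_n,\qquad |f_z|_n\lesssim[f_z]+|f|_n+|q|_n+|q_z|_n .
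\]
By interpolation, $\|f\|_{(n-1)}\le\varepsilon|f|_n+C_\varepsilon[f]$, so that $|f|_n\lesssim[f]+|q|_n$. Insert this in \eqref{energy} and use Gronwall's inequality and \eqref{linjets}. This bounds $[f]$ in $L^\infty_t$ and $[f_z]$ in $L^2_t$, and therefore also $|f|_n$ and $|f_z|_n$. Letting $R\to\infty$ gives \eqref{est}.
\end{proof}

\section{Existence of the solution}\label{s5}

By Lemma \ref{calc}(i), $|g^1g^2|_n\lesssim|g^1|_n|g^2|_n$. Hence $\|g^1g^2\|_{X^n}\lesssim\|g^1\|_{X^n}\|g^2\|_{X^n}$. Since $Q(g)=\sum_{l\ge2}(-g)^l$, there are $\rho_0,C_0>0$ such that
\begin{equation}\label{quad}
\|Q(g^1)-Q(g^2)\|_{X^n}\le C_0\rho\,\|g^1-g^2\|_{X^n}\qquad\text{if }\|g^1\|_{X^n},\|g^2\|_{X^n}\le\rho\le\rho_0 .
\end{equation}
We take $\rho_0$ so small that $\|g\|_{X^n}\le\rho_0$ implies $|g|\le\frac12$.

\begin{proof}[Proof of Theorem \ref{main}: existence]
\emph{The data.} Let $\delta=\|\tilde u_0\|_{H^{m+1}_{k+\nu}}\le\delta_0$. By Sobolev embedding, $u_0\in C^{m+1}$, $\tilde u_0\to0$ as $y\to\infty$, and $|\partial_y\tilde u_0|\lesssim\delta\jp y^{-k}$. So $u_0$ is monotone if $\delta_0$ is small. Proposition \ref{norms}(a), with $n=m+1$ and $\mu=\nu$, shows that $f_0=h_0-1$ satisfies $\|f_0\|_{H^m_\sigma}\lesssim\delta$.

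Let $f_j$, $j<m/2$, be the initial values of $\partial_t^jf$ computed from the nonlinear equation. Then $\|f_j\|_{H^{m-2j}_\sigma}\lesssim\delta$, by induction. Indeed, Lemma \ref{lift} provides $g$ with $\|g\|_{X^m}\lesssim\delta$ and initial values $f_0,\dots,f_j$, and then \eqref{linjets} with $q=Q(g)$ bounds $f_{j+1}$. By the same lemma, the closed affine space
\[
\mathcal A=\{g\in X^m:\ \partial_t^jg(0)=f_j\text{ for }j<m/2\}
\]
contains an element of norm at most $C_1\delta$. In particular, $\|f_0\|_{H^m_\sigma}\le C_1\delta$.

\emph{The fixed point.} Put $\rho=2\Lambda C_1\delta$, and choose $\delta_0$ so small that
\begin{equation}\label{small}
\rho\le\rho_0,\qquad \Lambda C_0\rho\le\tfrac12 .
\end{equation}
The set $\mathcal B=\{g\in\mathcal A:\|g\|_{X^m}\le\rho\}$ is closed and nonempty. For $g\in\mathcal B$, the linear problem with data $(f_0,Q(g))$ has the same $f_j$ and $J_j$, $j<m/2$, as the nonlinear one. These data are therefore compatible by Lemma \ref{transfer}, and Proposition \ref{linear} gives a solution $\Phi(g)\in\mathcal A$. By \eqref{est}, \eqref{quad} and \eqref{small},
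\[
\|\Phi(g)\|_{X^m}\le\Lambda(C_1\delta+C_0\rho^2)\le\rho,\qquad\|\Phi(g^1)-\Phi(g^2)\|_{X^m}\le\tfrac12\|g^1-g^2\|_{X^m}.
\]
Thus $\Phi$ has a fixed point $f\in\mathcal B$. The function $h=1+f$ solves \eqref{heq} and takes values in $[\frac12,\frac32]$. It is $C^1$ in $(t,x,z)$ because $m\ge6$.

\emph{Return to $u$.} Define $Y=z+\int_0^zf$, $u=U(Z)$ and $v=-\int_0^yu_x$. Then $u$ is monotone, $u(0)=u_0$, and both $u$ and $u_y=(U_z/h)\circ Z$ are $C^1$. By Lemma \ref{equiv}, $(u,v)$ solves \eqref{prandtl}.

From now on, let $\mu=\nu-\delta'\in(-1,-\frac12)$. Both $\jp z^{-\sigma}$ and $\jp z^\mu$ lie in $L^2(\R_+)$, and $\mu+1\le\sigma$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{prim}
\Big\|\int_0^zg\Big\|_{H^j_\mu}\lesssim\|g\|_{H^j_\sigma}\qquad(0\le j\le m).
\end{equation}
So $Y-z$ is bounded in $H^m_\mu$ and $h-1$ is bounded in $H^m_{\mu+1}$, uniformly in $t$. By Proposition \ref{norms}(a) and (c), $u-U$ is bounded in $H^m_{k+\mu}$ and $\partial_y(u-U)$ in $H^m_{k+\mu+1}$. Finally, $k+\mu>\frac12$ gives $\sup_y\|v\|_{H^{m-1}(\R_x)}\lesssim\|u-U\|_{H^m_{k+\mu}}$.
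\end{proof}

\begin{remark}[The life span]\label{life}
The constants $\rho_0,C_0,C_1$ and the smallness required of the data at $t=0$ do not depend on $T$. So we may take $\delta_0=c\Lambda^{-2}$ with $c$ independent of $T$.

To bound $\Lambda$, note that $|\partial_z^pU|\le(c_2/c_1)U_z$ for all $t$ and $1\le p\le m+4$, by \eqref{shear0} and the positivity of the heat kernel. Hence the left side of \eqref{coef} is bounded independently of $T$. Together with Lemma \ref{shear}, this bounds it by $C(1+z/L)^{-p}$, where $L$ is a power of $2+T$ and $C$ is independent of $T$. If we carry out Steps 2 and 3 of Section \ref{s4} with $1+z/L$ in place of $\jp z$, the constant in Gronwall's inequality is independent of $T$. Returning to the original weight costs a power of $L$. Thus $\Lambda\le e^{C(1+T)}$.
\end{remark}

\section{Uniqueness and stability}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}: uniqueness]
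Let $u$ be the solution just constructed, and let $u^*$ be any solution in the class \eqref{class} with the same data. We do not assume that $u^*$ is small or monotone, and constants may depend on it. Its spatial derivatives up to order $4$ are bounded. By the equation, $u^*_t$ and $u^*_{ty}$ are bounded. By interpolation, the spatial derivatives up to order $3$ are continuous in $(t,x,y)$, and the equation then shows that $u^*$ and $u^*_y$ are $C^1$.

Let $[0,t_0]$ be the largest interval on which $u^*=u$, and suppose that $t_0<T$. For $t\ge t_0$,
\[
|u_y^*-u_y|\lesssim\min\big(t-t_0,\ \jp y^{-k-\mu-1}\big).
\]
Since $\mu+1>0$, we have $|u_y^*-u_y|\le\frac12u_y$ on some interval $[t_0,t_1]$ with $t_1>t_0$. There $u^*$ is monotone. Its transform $h^*\approx1$ solves \eqref{heq}, and $h^*-1$ is bounded in $H^{m-1}$ by Proposition \ref{norms}(a). The difference $d=h-h^*$ vanishes at $t_0$, and $J-J^*=h^{-2}d_z+bd$ with $b$ bounded. Hence
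\[
\frac12\frac d{dt}\|d\|_{L^2}^2=-\int(h^{-2}d_z+bd)\,d_z\le C\|d\|_{L^2}^2 .
\]
So $h^*=h$, and thus $u^*=u$, on $[t_0,t_1]$. This contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: stability]
Let $f^1,f^2$ be the fixed points for the two data. Their difference solves \eqref{lin} with the compatible data $f_0^1-f_0^2$ and $Q(f^1)-Q(f^2)$. By \eqref{est} and \eqref{quad} with $n=m-2$, and by \eqref{small},
\[
\|f^1-f^2\|_{X^{m-2}}\le2\Lambda\|f_0^1-f_0^2\|_{H^{m-2}_\sigma}\le2\Lambda\|(Y^1-Y^2)(0)\|_{H^{m-1}_\nu}.
\]
Proposition \ref{norms}(b) at $t=0$ bounds the right side by $C\|u_0^1-u_0^2\|_{H^{m-1}_{k+\nu}}$. At any time $t$, the same proposition and \eqref{prim} give
\[
\|u^1-u^2\|_{H^{m-2}_{k+\mu}}\lesssim\|Y^1-Y^2\|_{H^{m-2}_\mu}\lesssim\|f^1-f^2\|_{X^{m-2}} .
\]
This proves \eqref{stab}.
\end{proof}

\appendix

\section{Some inequalities}

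\begin{lemma}\label{calc}
Let $n\ge2$ and $\mu,\kappa\in\R$.
\begin{itemize}
\item[(i)] If $i,j\ge0$ and $i+j\le n$, multiplication is bounded from $M^{n-i}_\mu\times H^{n-j}_\kappa$ to $H^{n-i-j}_{\mu+\kappa}$.
\item[(ii)] Let $g\in M^n_\mu$, and let $F$ be $C^n$ on an interval containing the range of $g$. If $|F^{(p)}(g)|\le K\jp y^{p\mu-\kappa}$ for $0\le p\le n$, then $\|F(g)\|_{M^n_\kappa}\lesssim K(1+\|g\|_{M^n_\mu})^n$. In particular, $1/g\in M^n_{-\mu}$ if $g\approx\jp y^{-\mu}$.
\end{itemize}
\end{lemma}

\begin{proof}
On a unit square, $H^{n-i}\cdot H^{n-j}\subset H^{n-i-j}$. Indeed, each term of the Leibniz formula lies in $H^l\cdot H^{l'}$ with $l,l'\ge0$ and $l+l'\ge2$, and so lies in $L^2$, because $H^2\subset L^\infty$ and $H^1\subset L^4$. Multiplying the factors by their weights and summing over the squares gives (i).

For (ii), a derivative $\partial^\alpha F(g)$ in $(x,s)$, with $|\alpha|\le n$, is a sum of terms $F^{(p)}(g)\,\partial^{\alpha_1}g\cdots\partial^{\alpha_p}g$ with $\alpha_1+\dots+\alpha_p=\alpha$. By the inclusion above, the product of the derivatives has $L^2(S)$ norm at most $C\|g\|_{H^n(S)}^p$. On $S$ the weight $\jp y$ is comparable to a constant, and $\|g\|_{H^n(S)}\lesssim\jp y^{-\mu}\|g\|_{M^n_\mu}$.
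\end{proof}

\begin{lemma}\label{wall}
For $l\ge2$ and $g\in H^l(\R^2_+)$,
\[
\|g\|_{H^l}\lesssim\|g\|_{L^2}+\|\partial_x^lg\|_{L^2}+\|g_{zz}\|_{H^{l-2}} .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $x$. Only the derivatives $\partial_x^ig_z$, $i\le l-1$, need an argument. For these we integrate in $\xi$ the interpolation inequality in $L^2(\R_+)$,
\[
\jp\xi^{2l-2}\|\hat g_z\|^2\lesssim\jp\xi^{l}\|\hat g\|\cdot\jp\xi^{l-2}\|\hat g_{zz}\| .\qedhere
\]
\end{proof}

The next lemma is the usual lifting of initial traces; compare \cite{LM}.

\begin{lemma}\label{lift}
Given $g_j\in H^{m-2j}_\sigma$ for $j<m/2$, there is $g\in X^m$ with $\partial_t^jg(0)=g_j$ and $\|g\|_{X^m}\le C\sum_j\|g_j\|_{H^{m-2j}_\sigma}$, where $C$ is independent of $T$.
\end{lemma}

\begin{proof}
It suffices to bound $\partial_t^lg$ in $L^\infty_tH^{m-2l}_\sigma\cap L^2_tH^{m+1-2l}_\sigma$ for $2l\le m$. By the isomorphism of Section \ref{s2} and extension across $s=0$, we may work in the unweighted spaces on $\R^2$. Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
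\[
\hat g(t,\xi)=\sum_j\frac{t^j}{j!}\,\chi\big(t\jp\xi^2\big)\,\hat g_j(\xi),\qquad\xi\in\R^2 .
\]
The $l$th time derivative of the $j$th multiplier is $O(\jp\xi^{2l-2j})$ and vanishes for $t\ge\jp\xi^{-2}$. Both bounds follow from Plancherel's theorem.
\end{proof}

\section{Existence for abstract linear equations}

The following result is classical; see \cite[\S\S26--27]{Wl}.

\begin{lemma}\label{lions}
Let $V\subset H\subset V'$ be separable Hilbert spaces with dense continuous inclusions, and let $r\ge0$. Let $F\in H^r(0,T;V')$, and let $A\in C^r([0,T];\mathcal L(V,V'))$ satisfy $\langle A\varphi,\varphi\rangle\ge c\|\varphi\|_V^2-C\|\varphi\|_H^2$ with $c>0$. Suppose that $g_0,\dots,g_{r-1}\in V$ and $g_r\in H$ satisfy
\[
g_{j+1}=F^{(j)}(0)-\sum_{l=0}^j\binom jlA^{(l)}(0)\,g_{j-l}\qquad(j<r).
\]
Then $g'+Ag=F$, $g(0)=g_0$, has a unique solution in $L^2_tV\cap H^1_tV'\subset C_tH$. For $j\le r$, the derivative $g^{(j)}$ lies in this space and $g^{(j)}(0)=g_j$.
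\end{lemma}

\begin{proof}
The case $r=0$ is Lions' theorem \cite[Chapter 3]{LM}. Let $r\ge1$, and assume the lemma for $r-1$. Then $g\in H^{r-1}_tV$, and the lemma for $r-1$ also applies to
\[
e'+Ae=F'-A'g,\qquad e(0)=g_1,
\]
with the values $g_1,\dots,g_r$. The function $d=g_0+\int_0^te-g$ satisfies $d'+Ad=\int_0^tA'd$ and $d(0)=0$. The energy inequality gives
\[
\|d\|_{L^2(0,t;V)}^2\le C\int_0^t\|d\|_{L^2(0,\tau;V)}^2\,d\tau .
\]
Hence $d=0$, that is, $g'=e$.
\end{proof}

\end{document}
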